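\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fF}{\mathbf F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\title{Helicoids with Handles and a Single Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the period problem for immersed helicoids with handles in a high frequency limit. In each genus $k\geq1$ this gives infinitely many minimal surfaces with one helicoidal end whose only symmetry is a half-turn about a normal line. They obey a Weyl law with exponent $3k$ and, for $k=1$, their conformal types are dense in the moduli space of tori. For immersed surfaces, this answers a question of Bernstein and Breiner in the negative.
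\end{abstract}
\maketitle

In \cite{BB}, Bernstein and Breiner prove that each embedded genus-one helicoid is preserved by a half-turn about one of its normal lines. The examples known to them have two further symmetries, the half-turns about a vertical and a horizontal line lying in the surface, and they leave open whether every genus-one helicoid has these. In this note we show that immersed ones need not, and that they are far more plentiful than the known examples suggest. Precisely:

\begin{thm}\label{MainThm}
For each $k\geq1$ there are infinitely many pairwise non-similar genus-$k$ helicoids whose only non-trivial symmetry is a half-turn about a normal line. None of them contains a straight line. For $k=1$, the conformal types of these surfaces are dense in the moduli space of tori.
\end{thm}

As in \cite{BB}, a genus-$k$ helicoid is a complete \emph{immersed} minimal surface in $\Real^3$ of genus $k$ whose single end is asymptotic to a helicoid. Hoffman, Karcher and Wei \cite{HKW} found the first one. Embedded examples were constructed in genus one by Weber, Hoffman and Wolf \cite{WHW} and by Hoffman and White \cite{HW}, and in every genus by Hoffman, Traizet and White \cite{HTW}. All of these contain two lines. Bobenko \cite{Bobenko} described the immersed surfaces by Baker--Akhiezer spinors, and their period problem has been studied numerically by him and by Schmies \cite{Schmies}. To our knowledge, the only earlier evidence for a genus-one helicoid without lines is numerical, and infinitely many examples were not known in any fixed genus.

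We obtain Theorem \ref{MainThm} from an asymptotic classification, Theorem \ref{WeylThm}. A hyperelliptic helicoid determines a point of a cone of real dimension $4k$. Away from a degenerate set, these points equidistribute at large scale $R$ on an explicit submanifold of dimension $3k$. Their number is asymptotic to an explicit multiple of $R^{3k}$, and all but $o(R^{3k})$ of them have a single symmetry.

We stress that this falls short of the question of greatest interest, which is whether an \emph{embedded} genus-one helicoid must contain lines, and whether it is unique. We do not settle that question. Our surfaces are embedded outside a compact set, but we have no reason to expect any of them to be embedded. They do show that a proof of uniqueness, or of the additional symmetries, cannot rest on the period conditions and the geometry of the end alone.

The proof goes as follows. On a hyperelliptic curve with a marked Weierstrass point, let $dw$ and $dh$ be differentials with the same double pole at that point and with real and imaginary periods, respectively. We take $R\,dh$ as height differential and $g=e^{iRw}a$ as Gauss map, where $a$ supplies the zeros and poles. The vertical periods then close automatically, and $g$ is single-valued under $2k$ integrality conditions. The horizontal periods are oscillatory integrals, which for large $R$ localize at the zeros of $dw$. Each pair of zeros imposes one more integrality condition and one condition that does not oscillate: in the limit, the residue of $dh^2/dw$ must be real. The $3k$ quantities that have to be integers belong to a coordinate system, so the inverse function theorem assigns a solution to each lattice point. These coordinates are the period coordinates of Krichever and Phong \cite{KP} and of Grushevsky and Krichever \cite{GK}. Closing periods at lattice points of such coordinates is a familiar device for constant mean curvature tori \cite{EKT,Jaggy}.

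\section{The Weierstrass Data and the Spectral Polynomial}
\subsection{Hyperelliptic helicoids}
Let $M$ be a compact Riemann surface of genus $k\geq1$, let $\infty\in M$ and put $\Sigma=M\backslash\set{\infty}$. Take a meromorphic function $g$ and a holomorphic one-form $dh$ on $\Sigma$ for which $g\,dh$ and $g^{-1}dh$ are holomorphic and have no common zero. The Weierstrass formula
\begin{equation}\label{WRep}
\fF=\re\int\left(\frac12(g^{-1}-g),\frac i2(g^{-1}+g),1\right)dh
\end{equation}
defines a minimal immersion of $\Sigma$ exactly when, for all closed curves $\gamma$,
\begin{equation}\label{Periods}
\re\int_\gamma dh=0\quad\text{and}\quad\int_\gamma g\,dh=\overline{\int_\gamma g^{-1}dh}.
\end{equation}
We call $\fF$ a \emph{hyperelliptic helicoid} if, in addition, $M$ has a holomorphic involution $I$ with $2k+2$ fixed points, $\infty$ among them, $dh$ has a double pole at $\infty$, and
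\begin{equation}\label{HypHel}
\frac{dg}{g}-i\,dh\ \text{ is holomorphic at }\infty,\qquad I^*dh=-dh,\qquad g\circ I=\frac1g.
\end{equation}
By \eqref{WRep}, $\fF\circ I$ is then $\fF$ followed by a half-turn about a line parallel to the $x_1$-axis. This line is normal to the surface at the fixed points of $I$ in $\Sigma$, where $g=\pm1$. By \cite{BB2} and \cite{BB}, every embedded genus-one helicoid is similar to a hyperelliptic helicoid.

We use the following theorem of Hauswirth, P\'erez and Romon \cite{HPR}. Suppose that on $\set{|z|>r}$ one has $dh=dz$ and $g=\exp(iz+f(z))$, with $f$ holomorphic and vanishing at $z=\infty$, and that these data have neither period nor flux. Then a smaller end is properly embedded and $C^0$-asymptotic to a helicoid.

For a hyperelliptic helicoid, let $z$ be the odd primitive of $dh$ near $\infty$. By \eqref{HypHel}, one of $\pm g$ has the required form, and the flux around $\infty$ vanishes by Stokes' theorem. The induced metric dominates $|dh|^2$, so it is complete. Thus every hyperelliptic helicoid is a genus-$k$ helicoid.

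\subsection{The spectral polynomial}
Let $\mathcal P$ be the set of monic polynomials $P(s)$ of degree $2k+1$ whose roots are simple and sum to zero. It is an open subset of $\CC^{2k}$. Let $M_P$ be the compact curve $y^2=P(s)$, with its point at infinity and the involution $I(s,y)=(s,-y)$.

A holomorphic one-form is determined by the real parts of its periods, and these may be prescribed freely. Hence there are unique monic polynomials $p,q$ of degree $k$ so that
\begin{equation*}
dw=\frac{p(s)\,ds}{2y}\ \text{ has real periods},\qquad dh=\frac{q(s)\,ds}{2y}\ \text{ has imaginary periods}.
\end{equation*}
They depend real-analytically on $P$. Both forms are odd under $I$ and have a double pole at $\infty$, and their difference is holomorphic.

Given a hyperelliptic helicoid, there is a unique $I$-invariant function $s=z^2+O(1)$, holomorphic on $\Sigma$, whose finite branch values sum to zero. It identifies $M$ with some $M_P$ in such a way that the height differential becomes the form $dh$ above. We call $P$ the \emph{spectral polynomial} of the helicoid.

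Say that $P$ is \emph{generic} if $dw$ and $dh$ have only simple zeros and none in common. Each then has $2k$ zeros, which $I$ exchanges in pairs. A \emph{half-divisor} $D$ is a choice of one zero of $dh$ from each pair. Let $\sigma_D$ be the unique one-form on $M_P$ with imaginary periods whose only poles are simple, with residue $1$ on $D$ and $-1$ on $I(D)$. By uniqueness it is odd.

\begin{lem}\label{ReductionLem}
Let $P$ be generic. Up to translation and the sign of $g$, the hyperelliptic helicoids with spectral polynomial $P$ correspond bijectively to the half-divisors $D$ for which:
\begin{enumerate}
\item\label{Condi} The periods of $i\,dw+\sigma_D$ lie in $2\pi i\ZZ$.
\item\label{Condii} The periods of $g\,dh$ are real, where $g$ is defined by $\frac{dg}{g}=i\,dw+\sigma_D$ and $g\circ I=1/g$.
\end{enumerate}
\end{lem}
We call such a half-divisor \emph{admissible}.
\begin{proof}
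For a hyperelliptic helicoid, the zeros of $g$ form a half-divisor $D$ and its poles form $I(D)$. The form $\frac{dg}{g}-i\,dw-\sigma_D$ is holomorphic on $M_P$ with imaginary periods, so it vanishes and \eqref{Condi} holds. Conversely, as $i\,dw+\sigma_D$ is odd, \eqref{Condi} determines $g$ up to sign. The pair $(g,dh)$ then satisfies every requirement except perhaps the second equation of \eqref{Periods}.

Now $I^*(g\,dh)=-g^{-1}dh$, and $I$ acts as $-1$ on $H_1(\Sigma,\ZZ)=H_1(M,\ZZ)$. Thus $g\,dh$ and $g^{-1}dh$ have the same periods, and that equation is equivalent to \eqref{Condii}.
\end{proof}

Write $\bar P$ for the polynomial whose coefficients are conjugate to those of $P$.
\begin{lem}\label{SymLem}
If the helicoids given by $(P,D)$ and $(P',D')$ are similar, then either $P'=\bar P$ or $(P',D')=(P,D)$. If $P\neq\bar P$, then the half-turn that induces $I$ is the only non-trivial symmetry of the surface, and the surface contains no straight line.
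\end{lem}
\begin{proof}
Let a similarity $T$ carry the image of $\fF$ onto that of $\fF'$. Both immersions are proper and are injective outside a compact set, so neither factors through a non-trivial covering. By analytic continuation, $T\circ\fF=\fF'\circ\phi$ for a diffeomorphism $\phi$, which is conformal or anticonformal and extends over $\infty$.

The two vertical normals are the only ones omitted near the end, so $T$ preserves the vertical direction. Therefore $\log|g'|\circ\phi=\pm\log|g|$, and $\phi^*\re dh'$ is a constant multiple of $\re dh$. By \eqref{HypHel} the multiple is $\pm1$.

If $\phi$ is anticonformal, it follows that $s'\circ\phi=\bar s$, so $P'=\bar P$. If $\phi$ is conformal, then $s'\circ\phi=s$, so $P'=P$ and $\phi$ is the identity or $I$. Composing with the half-turn, we may take $\phi$ to be the identity. Then $dg'/g'=\pm dg/g$, the sign is positive by \eqref{HypHel}, and $D'=D$.

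As the surface is not planar, $\phi$ determines $T$, which gives the claim about symmetries. Finally, Schwarz reflection in a line of the surface would be a symmetry with $\phi$ anticonformal.
\end{proof}

\subsection{Period coordinates}
We normalize the primitive of $dw$ by
\begin{equation*}
w(s,y)=\frac12\int_{(s,-y)}^{(s,y)}dw.
\end{equation*}
This is defined up to half-periods, so $\im w$ is a single-valued odd harmonic function on $\Sigma$. Near a generic polynomial, choose a basis $\gamma_1,\dots,\gamma_{2k}$ of $H_1(\Sigma,\ZZ)$, zeros $b_1,\dots,b_k$ of $dw$, one from each pair, and paths $\ell_j$ from $I(b_j)$ to $b_j$. Set
\begin{equation*}
A_l=\int_{\gamma_l}dw,\qquad C_j=U_j+iV_j=\frac12\int_{\ell_j}dw.
\end{equation*}
The next lemma is a hyperelliptic version of a result of \cite{KP,GK}. We include the proof because a formula from it is needed in Section \ref{GenusOneSec}.

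\begin{lem}\label{CoordLem}
The functions $(A,U,V)\in\Real^{2k}\times\Real^k\times\Real^k$ are local coordinates on the set of generic polynomials.
\end{lem}
\begin{proof}
Consider a variation of $P$ with $\dot A=0$, and let $\dot w$ be the variation of $w$ at fixed $s$. It is a single-valued odd meromorphic function. It has at worst simple poles at the finite branch points and is $O(s^{-1/2})$ at $\infty$. Hence $\dot w=T(s)/y$ for a polynomial $T$ of degree at most $k$. Near a root $e$ of $P$, the polar part of $\dot w$ is that of $-\dot e\,\frac{dw}{ds}$. As also $dw$ vanishes at $b_j$, we get
\begin{equation}\label{Variation}
\dot w=\frac{T(s)}{y},\qquad \dot e=-\frac{2T(e)}{p(e)},\qquad \dot C_j=\dot w(b_j).
\end{equation}
If in addition $\dot C=0$, then $T$ vanishes at the $k$ roots of $p$, so it is a constant multiple of $p$. All roots of $P$ then have the same velocity. They sum to zero, so $\dot P=0$. Since $\mathcal P$ has real dimension $4k$, the lemma follows.
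\end{proof}

For generic $P$ define the non-zero numbers
\begin{equation*}
\rho_j=\Res_{b_j}\frac{dh^2}{dw},\qquad j=1,\dots,k.
\end{equation*}
The residue at $I(b_j)$ is $-\rho_j$. We call $P$ \emph{balanced} if every $\rho_j$ is real. A balanced $P$ is \emph{non-degenerate} if the matrix $\left(\partial\im\rho_j/\partial V_l\right)$ is invertible, and \emph{degenerate} otherwise.

Let $\mathcal G$ be the open set of generic polynomials with the degenerate balanced ones removed, and let $\mathcal B\subset\mathcal G$ be the set of non-degenerate balanced polynomials. It is a closed submanifold of $\mathcal G$ of dimension $3k$, with local coordinates $(A,U)$. We give it the measure $\mu=|dA\,dU|$. Different choices change $A$ unimodularly, permute the $C_j$, change their signs and add half-periods to them. None of this affects the definitions.

\section{The Period Problem at Large Scale}
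For $R>0$ put $P_R(s)=R^{4k+2}P(s/R^2)$. The map $(s,y)\mapsto(R^2s,R^{2k+1}y)$ identifies $M_P$ with $M_{P_R}$. It multiplies $dw$ and $dh$ by $R$ and leaves $\sigma_D$ unchanged. We may therefore study $P_R$ on the curve $M_P$, with height differential $R\,dh$ and
\begin{equation*}
\frac{dg}{g}=iR\,dw+\sigma_D.
\end{equation*}

We first find cycles on which $|e^{iRw}|$ has a single maximum.
\begin{lem}\label{CycleLem}
Let $P$ be generic. Through each of the $2k$ zeros $b$ of $dw$ there is a closed curve $\Gamma_b\subset\Sigma$ on which $\im w$ attains its minimum only at $b$, and which near $b$ consists of the two ascending gradient lines of $\im w$. These curves form a basis of $H_1(\Sigma,\ZZ)$.
\end{lem}
\begin{proof}
Put $v=\im w$. In the complete metric $|dw|^2$, the gradient of $v$ has unit length away from the zeros of $dw$, and each zero is a simple saddle. Follow the two ascending lines from $b$. On meeting another saddle, continue along either of its ascending lines. Along both paths $v$ increases strictly to $+\infty$. For large $K$ the set $\set{v>K}$ is a half-plane in the coordinate $w$, so we may join the paths there. This gives $\Gamma_b$.

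The curve $\Gamma_b^-=I(\Gamma_{I(b)})$ follows the descending lines at $b$, and on it $v$ attains its maximum only at $b$. Thus $\Gamma_b$ meets $\Gamma_b^-$ only at $b$, and does so transversally. It misses $\Gamma^-_{b'}$ whenever $b'\neq b$ and $v(b')\leq v(b)$. If the zeros are ordered by the value of $v$, the intersection matrix is triangular with diagonal entries $\pm1$. As $H_1(\Sigma,\ZZ)$ has rank $2k$, the $\Gamma_b$ form a basis.
\end{proof}

Fix a generic $P_0$ and a half-divisor $D$, and let $P$ range over a small ball $W$ about $P_0$. All choices below are made to depend smoothly on $P$. Take the $\gamma_l$ and $\ell_j$ to avoid the zeros of $dh$, and perturb the $\Gamma_b$ so that they do too. Near each zero $b$ of $dw$ take a coordinate $\xi$ with $w=w(b)+i\xi^2$. After shrinking $W$, there is an $r>0$ so that $\Gamma_b$ contains the real segment $-r\leq\xi\leq r$ and satisfies $\im w\geq\im w(b)+r^2/2$ elsewhere.

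Cut $\Gamma_b$ open at a point off this segment. Continue $w$ and $a=\exp\int\sigma_D$ along it from the initial values
\begin{equation*}
w(b_j)=-w(I(b_j))=C_j,\qquad a(b_j)=\frac1{a(I(b_j))}=\exp\left(\frac12\int_{\ell_j}\sigma_D\right).
\end{equation*}
Define $m_b=m_b(P,R)$ by
\begin{equation}\label{Amplitude}
\int_{\Gamma_b}e^{iRw}a\,dh=R^{-1/2}e^{iRw(b)}m_b .
\end{equation}
This makes sense whether or not $g$ is single-valued.

\begin{lem}\label{LaplaceLem}
As $R\to\infty$, each $m_b$ converges in $C^1(W)$ to a nowhere vanishing function, and $m_{b_j}m_{I(b_j)}\to\pm2\pi\rho_j$.
\end{lem}
\begin{proof}
The part of $\Gamma_b$ off the segment contributes $O(R^{3/2}e^{-Rr^2/2})$ to $m_b$ and to its first derivatives in $P$. The segment contributes
\begin{equation*}
R^{1/2}\int_{-r}^re^{-R\xi^2}\varphi(\xi,P)\,d\xi,\qquad\text{where }a\,dh=\varphi\,d\xi.
\end{equation*}
As $\varphi$ is smooth and independent of $R$, this tends to $\sqrt\pi\,\varphi(0,P)$ in $C^1(W)$. Write $dh=h_b\,d\xi$ at $b$. The limit is then $\sqrt\pi\,a(b)h_b$, which is non-zero because $P$ is generic.

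Since $dw=2i\xi\,d\xi$, the residue of $dh^2/dw$ at $b$ is $h_b^2/2i$. Hence $h_{b_j}^2=2i\rho_j$ and $h_{I(b_j)}^2=-2i\rho_j$, so that $h_{b_j}h_{I(b_j)}=\pm2\rho_j$. The factors $a(b_j)$ and $a(I(b_j))$ cancel.
\end{proof}

We can now count the solutions. Let $n(P,R)$ be the number of half-divisors that are admissible for $P_R$.

\begin{thm}\label{WeylThm}
For every continuous function $f$ with compact support in $\mathcal G$,
\begin{equation*}
\lim_{R\to\infty}R^{-3k}\sum_{P\in\mathcal G}n(P,R)f(P)=\frac1{(2\pi^3)^k}\int_{\mathcal B}f\,d\mu .
\end{equation*}
Moreover, for large $R$ the sum is finite, and $n(\cdot,R)$ vanishes on any given compact subset of $\mathcal G\backslash\mathcal B$.
\end{thm}
\begin{proof}
By a partition of unity, we may work in a small ball $W$ about a point $P_0\in\mathcal G$ and treat the $2^k$ half-divisors one at a time. Fix one, $D$, and put $\theta_l=-i\int_{\gamma_l}\sigma_D\in\Real$. Condition \eqref{Condi} of Lemma \ref{ReductionLem} for $P_R$ reads
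\begin{equation}\label{Eq1}
RA_l+\theta_l\in2\pi\ZZ,\qquad l=1,\dots,2k.
\end{equation}
Suppose this holds. Then
\begin{equation*}
g(b_j)^2=\frac{g(b_j)}{g(I(b_j))}=\exp\int_{\ell_j}\frac{dg}{g}=e^{2iRC_j}a(b_j)^2 .
\end{equation*}
So $g=\pm e^{iRw}a$ along $\Gamma_{b_j}$, and likewise along $\Gamma_{I(b_j)}$. By Lemma \ref{CycleLem}, condition \eqref{Condii} therefore says that the $2k$ numbers \eqref{Amplitude} are real. For large $R$ they are non-zero. Thus \eqref{Condii} is equivalent to the reality of the number belonging to $b_j$ and of its product with the one belonging to $I(b_j)$. That is,
\begin{equation}\label{Eq2}
RU_j+\arg m_{b_j}\in\pi\ZZ\quad\text{and}\quad\im\left(m_{b_j}m_{I(b_j)}\right)=0,\qquad j=1,\dots,k.
\end{equation}
If $P_0$ is not balanced and $W$ is small, then by Lemma \ref{LaplaceLem} the second equation has no solution in $W$ for large $R$.

Now let $P_0\in\mathcal B$. Using continuous branches of the arguments and the signs from Lemma \ref{LaplaceLem}, define $\Phi_R:W\to\Real^{2k}\times\Real^k\times\Real^k$ by
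\begin{equation*}
\Phi_R=\left(A_l+\frac{\theta_l}{R},\ \ U_j+\frac{\arg m_{b_j}}{R},\ \ \pm\frac{\im(m_{b_j}m_{I(b_j)})}{2\pi}\right).
\end{equation*}
By \eqref{Eq1} and \eqref{Eq2}, $D$ is admissible for $P_R$ exactly when $\Phi_R(P)$ lies in
\begin{equation*}
L_R=\frac{2\pi}{R}\ZZ^{2k}\times\frac\pi R\ZZ^k\times\set0 .
\end{equation*}
Lemma \ref{LaplaceLem} shows that $\Phi_R\to\Phi=(A,U,\im\rho)$ in $C^1(W)$. By Lemma \ref{CoordLem} and non-degeneracy, $\Phi$ is a local diffeomorphism at $P_0$. So, if $W$ is small and $R$ is large, $\Phi_R$ is a diffeomorphism of $W$ onto an open set containing a fixed neighborhood of $\Phi(\operatorname{supp}f)$, and $\Phi_R^{-1}\to\Phi^{-1}$ uniformly there.

The contribution of $D$ to the sum is thus the finite sum of $f\circ\Phi_R^{-1}$ over $L_R$. After division by $R^{3k}$, this Riemann sum converges to $(2\pi)^{-2k}\pi^{-k}\int_{\mathcal B}f\,d\mu$. Adding the $2^k$ contributions gives the result.
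\end{proof}

The real polynomials lie in a linear subspace of real dimension $2k<3k$. They therefore meet $\mathcal B$ in a closed, nowhere dense set of measure zero. By Theorem \ref{WeylThm} and Lemma \ref{SymLem}, only $o(R^{3k})$ of the helicoids counted over a compact subset of $\mathcal G$ have an additional symmetry.

It remains to know that $\mathcal B$ is large enough. We prove this for $k=1$ in Section \ref{GenusOneSec} and for general $k$ in the appendix.

\begin{proof} (of Theorem \ref{MainThm})
By Lemma \ref{SlitLem}, $\mathcal B$ is not empty, so it contains a polynomial $P_0\neq\bar P_0$. Let $W\subset\mathcal G$ be any neighborhood of $P_0$ that is disjoint from its conjugate. By Theorem \ref{WeylThm} there is a $c>0$ so that, for each large $R$, there are at least $cR^{3k}$ admissible pairs $(P_R,D)$ with $P\in W$. By Lemma \ref{SymLem} the corresponding helicoids are pairwise non-similar, have exactly one non-trivial symmetry and contain no line. Letting $R\to\infty$ gives infinitely many.

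Their conformal types are those of the curves $M_P$ with $P\in W$, and $W$ may be taken arbitrarily small. For $k=1$, Lemmas \ref{RotateLem} and \ref{NondegLem} show that the tori $M_{P_0}$ with $P_0\in\mathcal B$ are dense in the moduli space. This remains true if we require $P_0\neq\bar P_0$, which proves the last assertion.
\end{proof}

\section{Genus-One Helicoids}\label{GenusOneSec}
Let $k=1$. Each $P\in\mathcal P$ comes from a unique lattice $\Lambda\subset\CC$ by way of $s=\wp(u)$ and $y=-\wp'(u)/2$. Then $ds/2y=-du$, and the roots $e_1,e_2,e_3$ of $P$ are the values of $\wp$ at the half-periods. Let $\mathcal A$ be the area of $\CC/\Lambda$. By Legendre's relation there is a constant $e_0=e_0(\Lambda)$ so that
\begin{equation*}
-\int_u^{u+\omega}\wp\,du=e_0\omega+\frac\pi{\mathcal A}\bar\omega,\qquad\omega\in\Lambda.
\end{equation*}
It follows that $p=s-\lambda_+$ and $q=s-\lambda_-$, where $\lambda_\pm=-e_0\pm\pi/\mathcal A$. So $P$ is generic exactly when $P(\lambda_\pm)\neq0$. In this case, writing $Y=y(b_1)$,
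\begin{equation}\label{RhoOne}
\rho_1=\frac{(\lambda_+-\lambda_-)^2}{2Y}=\frac{2\pi^2}{\mathcal A^2Y},\qquad Y^2=P(\lambda_+).
\end{equation}
Thus a generic $P$ is balanced if and only if $P(\lambda_+)>0$.

\begin{lem}\label{RotateLem}
The tori $M_P$ with $P$ generic and balanced are dense in the moduli space.
\end{lem}
\begin{proof}
Put $c_j=(e_0+e_j)\mathcal A/\pi$. The product $\prod_j(1-|c_j|^2)$ depends only on the conformal type, and is a real-analytic function of $\tau$ for $\Lambda=\ZZ+\tau\ZZ$. For $\tau=i$ one has $e_0=0$, and the $e_j$ are $0$ and $\pm\Gamma(\frac14)^4/(8\pi)=\pm6.87\ldots$. So the product does not vanish there. Hence no $c_j$ has modulus one for a dense set of tori.

Take such a torus and replace $\Lambda$ by $e^{i\vartheta}\Lambda$. This multiplies $e_0,\dots,e_3$ by $\zeta=e^{-2i\vartheta}$, and gives
\begin{equation*}
P(\lambda_\pm)=\left(\pm\frac\pi{\mathcal A}\right)^3\prod_{j=1}^3(1\mp c_j\zeta).
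\end{equation*}
Every $\vartheta$ thus yields a generic polynomial. We need a point of the unit circle at which $F(\zeta)=\prod_j(1-c_j\zeta)$ is positive. If some $|c_j|>1$, then $F$ has non-zero winding number on the circle, and such a point exists. Otherwise $\log F$ is holomorphic on the closed disk and vanishes at $0$. Its imaginary part has mean zero on the circle, and so vanishes somewhere on it.
\end{proof}

\begin{lem}\label{NondegLem}
For $k=1$, every generic balanced polynomial is a limit of non-degenerate balanced polynomials.
\end{lem}
\begin{proof}
Hold $A$ fixed and use $C=C_1=U+iV$ as a coordinate. Write $\lambda=\lambda_+$ and $d_j=\lambda-e_j$. Let $S_1$, $S_2=\frac{dP}{ds}(\lambda)$ and $S_3=Y^2$ be the elementary symmetric functions of the $d_j$.

In \eqref{Variation} we have $T=Y\dot C+c(s-\lambda)$ for some constant $c$, so $\dot e_j=2Y\dot C/d_j-2c$. The variation of $\frac{dw}{ds}=\frac{s-\lambda}{2y}$ equals $\frac{d}{ds}(T/y)$. Evaluating this at $b_1$ gives $\dot\lambda=S_2\dot C/Y-2c$. Therefore the $d_j$ are holomorphic in $C$, with derivatives
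\begin{equation*}
d_j'=\frac{S_2}{Y}-\frac{2Y}{d_j}.
\end{equation*}
This gives $S_1'=S_2/Y$, $S_2'=6Y$ and $Y'=2S_1-S_2^2/(2Y^2)$. Differentiating once more,
\begin{equation}\label{ODE}
Y''=-\frac{4S_2}{Y}+\frac{S_2^2\,Y'}{Y^3}.
\end{equation}

We claim that $Y$ is not real along any vertical segment of the $C$-plane. Suppose it is, and let a subscript denote differentiation in $V$. As $S_2'=6Y$, on the segment $S_2=\alpha+it$, where $\alpha$ is a real constant and $t_V=6Y\neq0$. We may thus use $t$ as parameter and assume that $t^2\neq\alpha^2$. The imaginary and real parts of \eqref{ODE} are
\begin{equation*}
(t^2-\alpha^2)Y_V=4tY^2\quad\text{and}\quad Y_{VV}=\frac{4\alpha}{Y}-\frac{2\alpha t\,Y_V}{Y^3}.
\end{equation*}
The first integrates to $Y^3=\kappa(t^2-\alpha^2)$ with a constant $\kappa\neq0$. Hence $Y_V=4\kappa t/Y$ and $Y_{VV}=8\kappa(t^2-3\alpha^2)/(t^2-\alpha^2)$. The second equation becomes $2\kappa Y(t^2-3\alpha^2)=-\alpha(t^2+\alpha^2)$. Cubing it,
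\begin{equation*}
8\kappa^4(t^2-\alpha^2)(t^2-3\alpha^2)^3=-\alpha^3(t^2+\alpha^2)^3
\end{equation*}
for $t$ in an interval. The two sides have different degrees, which proves the claim.

By \eqref{RhoOne}, a point is balanced when $Y$ is real, and it is then degenerate exactly when $\re Y'=0$. The claim shows that $Y$ is not constant. So from each balanced point there issues an arc on which $Y$ is real and, away from the initial point, $Y'\neq0$. If $\re Y'$ vanished along an initial piece of this arc, that piece would be vertical. Hence the arc contains non-degenerate points arbitrarily near its initial point.
\end{proof}

\appendix
\section{Higher genus}
Here we find a point of $\mathcal B$ in each genus. We attach small handles to the $w$-plane by gluing slits, a classical construction that appears for helicoids in \cite{WHW}. The estimates are the usual ones for a degenerating neck.

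\begin{lem}\label{SlitLem}
For every $k\geq1$ there is a non-degenerate balanced polynomial.
\end{lem}
\begin{proof}
Let $r>0$ be small, and let $\epsilon\in\CC^k$ satisfy $|\epsilon_j-r|\leq r/2$ for all $j$. Constants below are uniform in $r$ and $\epsilon$.

Slit the $w$-sphere along the $2k$ segments $\pm j+[-\epsilon_j,\epsilon_j]$, for $j=1,\dots,k$. Glue each side of the slit at $j$, by translation, to the opposite side of the slit at $-j$. The $j$th handle then contains a neck $\set{8r\leq|t_j|\leq1/(8r)}$, whose coordinate is given by
\begin{equation*}
w=\pm j+\frac{\epsilon_j}2\left(t_j+t_j^{-1}\right)\quad\text{for }|t_j|^{\pm1}\geq1.
\end{equation*}
We obtain a holomorphic family of compact surfaces of genus $k$. The map $w\mapsto-w$ induces an involution $I$, which is $t_j\mapsto-1/t_j$ on the necks. It has $2k+2$ fixed points: $0$, $\infty$ and the points $t_j=\pm i$.

Let $\alpha_j$ be the circle $|t_j|=1$. Let $\beta_j$ be a loop that runs in the plane from the neck at $-j$ to the neck at $j$, avoiding the others, and returns through the $j$th neck. The form $dw$ has period $0$ on $\alpha_j$ and $2j$ on $\beta_j$, and it has simple zeros at $t_j=\pm1$. Normalizing $s=w^2+O(1)$, we identify the surface with some $M_P$ so that $dw$ is the form of the same name on $M_P$. Take $b_j$ to be the point $t_j=1$, and $\ell_j$ to be half of $\alpha_j$. Then $A$ is independent of $\epsilon$ and $C_j=\epsilon_j$.

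Let $\nu_l$ be the holomorphic one-form with $\int_{\alpha_j}\nu_l=2\pi i\delta_{jl}$. On the $j$th neck write $\nu_l=\varphi_{lj}\,dt_j/t_j$. The functions $\varphi_{lj}$ are holomorphic in $t_j$ and $\epsilon$, and we claim they are uniformly bounded. If not, choose a sequence with $r\to0$ along which their maximum $m$, for some fixed $l$, tends to infinity. This maximum is attained on the boundary of a neck. By the maximum principle, a subsequence of $\nu_l/m$ converges away from the points $\pm j$ to a non-zero form on the sphere. The limit has at worst simple poles and its residues vanish, which is impossible.

The constant term of the Laurent series of $\varphi_{lj}$ is $\delta_{lj}$. Cauchy's estimates now give
\begin{equation}\label{NeckEst}
\varphi_{lj}=\delta_{lj}+O\left(r|t_j|+r|t_j|^{-1}\right).
\end{equation}
Outside the necks $\nu_l/dw$ is bounded, so $\int_{\beta_j}\nu_l=-2\delta_{jl}\log(1/r)+O(1)$.

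Write $dh=dw+\sum_lc_l\nu_l$. Since the periods of $dh$ are imaginary, the $c_l$ are real and
\begin{equation}\label{cEst}
c_j=\frac{j+o(1)}{\log(1/r)}\quad\text{as }r\to0.
\end{equation}

From now on we work at the point $\epsilon=(r,\dots,r)$. Put $t_j=\tau c_j/r$. For $\tau$ in a compact subset of $\CC\backslash\set0$, \eqref{NeckEst} and \eqref{cEst} give
\begin{equation*}
dh=c_j\left(\frac\tau2+1+o(1)\right)\frac{dt_j}{t_j}.
\end{equation*}
So $dh$ has a simple zero near $\tau=-2$, where $|t_j|$ is large. These $k$ zeros and their images under $I$ account for all zeros of $dh$. Hence $P$ is generic.

For nearby $\epsilon$, the forms $dh^2/dw$ and $(\sum_lc_l\nu_l)^2/dw$ differ by a form that is holomorphic at $b_j$. Therefore
\begin{equation}\label{RhoSlit}
\rho_j=\frac1{\epsilon_j}\Big(\sum_lc_l\,\varphi_{lj}(1)\Big)^2.
\end{equation}
For real $\epsilon$, complex conjugation is a symmetry of the surface, and the uniqueness of $\nu_l$ shows that $\varphi_{lj}(1)$ is real. So $P$ is balanced.

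Finally, differentiate \eqref{RhoSlit} with respect to $V_n=\im\epsilon_n$. The $c_l$ are real for all $\epsilon$, so their derivatives do not contribute to $\im\rho_j$. By \eqref{NeckEst} and Cauchy's estimate on the polydisk $|\epsilon_j-r|\leq r/2$, we have $\partial\varphi_{lj}(1)/\partial\epsilon_n=O(1)$. The $c_l$ are comparable to one another by \eqref{cEst}. Hence
\begin{equation*}
\frac{\partial\im\rho_j}{\partial V_n}=-\frac{c_j^2}{r^2}\left(\delta_{jn}+O(r)\right),
\end{equation*}
and this matrix is invertible for small $r$.
\end{proof}

\end{document}
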